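\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\1}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\qdim}{\operatorname{qdim}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\ev}{\ \mathrm{even}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf A short derivation of the fusion rules for $\Z_2$-orbifolds\\[1mm]
of affine and parafermion vertex operator algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
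Jiang and Wang computed the fusion rules for the $\Z_2$-orbifolds of the affine
vertex operator algebra $L(k,0)$ of type $A_1^{(1)}$ and of the parafermion vertex
operator algebra $K(sl_2,k)$ by a case-by-case study of intertwining operators.
We give a short proof that constructs no intertwining operator. The $S$-matrices
of both orbifolds are read off from the Kac--Peterson formula, apart from one block
of size three, which is fixed by a positivity argument. The Verlinde formula then
gives the quantum dimensions, the contragredient modules and all fusion rules.
For even $k$ we correct some signs in the original statement.
\end{abstract}

\section{Introduction}

The parafermion vertex operator algebra $K_0=K(sl_2,k)$ is the commutant of the
Heisenberg subalgebra in the simple affine vertex operator algebra $L(k,0)$. The
involution $\sigma$ of $sl_2$ with $\sigma(h)=-h$ and $\sigma(e)=f$ acts on both
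algebras, and it acts nontrivially on $K_0$ when $k\geq3$. Jiang and Wang classified
the irreducible modules of the orbifold $K_0^\sigma$ in \cite{JW1}, and computed the
fusion rules for $L(k,0)^\sigma$ and $K_0^\sigma$ in \cite{JW2}. Their proof constructs
intertwining operators and uses quantum dimensions to show that enough have been
found. Most of the work occurs for even $k$. There one has to decide which of several
modules of equal quantum dimension occurs in a product, and this is done by
computing with modes in a lattice realization.

We prove these results by finding the $S$-matrix first. The automorphism $\sigma$ is
inner on $L(k,0)$, so the characters of $L(k,0)^\sigma$ are combinations of shifted
affine characters, and their transformation law is that of Kac and Peterson. When a
trace is twisted by $\sigma$, the Heisenberg algebra contributes only a Weber
function. Dividing by it gives the whole $S$-matrix of $K_0^\sigma$ for odd $k$.
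For even $k$ it gives everything except the images of three vectors, and unitarity
determines these up to phases. The product of the three corresponding characters is
constant, which forces the phases to be $1$. This observation
(Proposition~\ref{prop:block}) replaces all the mode computations. The fusion rules
then come down to the product formula for characters of $sl_2$.

We use the known lists of irreducible untwisted and twisted $K_0$-modules, together
with general theorems on modular invariance and the Verlinde formula. The same general
theorems underlie the quantum dimension arguments of \cite{JW2}. We use no result of
\cite{JW2}, and we do not need the fusion rules for $K_0$ or for lattice orbifolds.
Our formulas agree with those of \cite{JW2} except for signs in two families of
products at even level. As printed, these two families contradict other formulas of
that paper. An assertion there that certain summands are distinct also needs
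correction. Remark~\ref{rmk:compare} gives the details. All comparisons refer to the
arXiv version of April 2019.

Several ingredients come from earlier work. The four sectors of a $\Z_2$-orbifold go
back to \cite{DVVV}. Inner orbifolds of affine algebras were treated by shifted
characters in \cite{KT,BFS}, and Proposition~\ref{prop:affS} is in substance a special
case; see also \cite{DL}. The vacuum space of the twisted Heisenberg algebra is that of
Lepowsky and Wilson \cite{LW}. The twisted sector of the parafermion theory and its
characters were studied in physics in \cite{ZF,RY}. The closest precedent for our
approach is \cite{RRW}, where the modular data of the analogous orbifolds of the $N=2$
minimal models are constructed.

Section 2 collects the results that we quote. Section 3 treats $L(k,0)^\sigma$. In
Section 4 we compute the $S$-matrix and the quantum dimensions for $K_0^\sigma$, and in
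Section 5 we deduce its fusion rules.

\section{Preliminaries}

We begin with the Verlinde formula, and then recall the modules to which it will be
applied. Put $\ee(x)=e^{2\pi\sqrt{-1}x}$, $q=\ee(\tau)$ and $\zeta=\ee(1/8)$. The signs
$\pm$ are identified with $\pm1$.

Let $V$ be a simple, self-dual, rational, $C_2$-cofinite vertex operator algebra of CFT
type, whose irreducible modules other than $V$ have positive lowest weight. Let $R(V)$
be its fusion algebra over $\C$. We give it the Hermitian form $\langle\,,\rangle$,
linear in the first variable, for which the irreducible modules are orthonormal. A module
is identified with its class in $R(V)$, and we often write $xy$ for $x\boxtimes y$. Set
$Z_X(v,\tau)=\tr_Xo(v)q^{L(0)-c/24}$, and extend this linearly in $X$.

\begin{thm}\label{thm:verlinde}
{\rm(1) \cite{Z}} The map $x\mapsto Z_x$ is injective on $R(V)$. There is a linear
operator $S$ on $R(V)$ such that $Z_x(v,-1/\tau)=\tau^{\wt[v]}Z_{Sx}(v,\tau)$ for all
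$v$ homogeneous in Zhu's grading $\wt[\,\cdot\,]$.

{\rm(2) \cite{H,DLN}} The matrix of $S$ is symmetric and unitary, and $S^2X$ is the
contragredient $X'$. For each irreducible $Y$ we have $\langle SV,Y\rangle>0$, and
\[
\lambda_Y(x)=\langle Sx,Y\rangle/\langle SV,Y\rangle
\]
is an algebra homomorphism $R(V)\to\C$.

{\rm(3) \cite{DJX}} The quantum dimension of $X$ is $\lambda_V(X)$.
\end{thm}

Since $S$ is invertible, an identity in $R(V)$ holds as soon as it holds under every
$\lambda_Y$. By (1), restriction to a subalgebra with the same conformal vector, and
satisfying the same hypotheses, commutes with $S$.

Fix a positive integer $k$. The indices $i,j,l,p$ run from $0$ to $k$. Put
\begin{gather*}
s_{ip}=\sqrt{\tfrac{2}{k+2}}\,\sin\tfrac{\pi(i+1)(p+1)}{k+2},\qquad
x_i(p)=s_{ip}/s_{0p},\qquad \epsilon_{ijl}=(-1)^{(i+j-l)/2},\\
I(i,j)=\{\,l : |i-j|\leq l\leq\min(i+j,\,2k-i-j),\ l\equiv i+j \pmod 2\,\}.
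\end{gather*}
The matrix $(s_{ip})$ is symmetric and orthogonal, and one has the standard
trigonometric identities
\begin{equation}\label{eq:CG}
s_{k-i,p}=(-1)^ps_{ip},\qquad x_i(p)x_j(p)=\sum_{l\in I(i,j)}x_l(p).
\end{equation}

Let $h,e,f$ be the Chevalley basis of $sl_2$, and let $L(k,i)$ be the irreducible
$L(k,0)$-modules. The top level of $L(k,i)$ has weight $\frac{i(i+2)}{4(k+2)}$ and basis
$v^{i,j}=f(0)^jv^{i,0}/j!$, $0\leq j\leq i$, where $v^{i,0}$ is a highest weight vector.
The characters $\chi_i(\tau,z)=\tr_{L(k,i)}\ee(zh(0))q^{L(0)-c/24}$ satisfy the
Kac--Peterson formula \cite[Theorem 13.8]{K}
\begin{equation}\label{eq:KP}
\chi_i(-1/\tau,z/\tau)=\ee(kz^2/\tau)\sum_ps_{ip}\chi_p(\tau,z).
\end{equation}

The elements $h'=e+f$, $e'=\frac12(h-e+f)$, $f'=\frac12(h+e-f)$ form an $sl_2$-triple,
and $\sigma=\ee(h'(0)/4)$ on $L(k,0)$. Li's $\Delta$-operator for $h'/4$ \cite{Li} turns
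the $L(k,i)$ into a complete list $\overline{L(k,i)}$ of the irreducible $\sigma$-twisted
modules. The underlying spaces are unchanged. The twisted modes, written with subscripts,
are
\begin{equation}\label{eq:modes}
h'_0=h'(0)+\tfrac k2,\quad e'_{-1/2}=e'(0),\quad f'_{-1/2}=f'(-1),\quad
L_0=L(0)+\tfrac14h'(0)+\tfrac{k}{16}.
\end{equation}
The vector $\eta_i=\sum_{j\leq i}(-1)^jv^{i,j}$ has $h'(0)$-eigenvalue $-i$ and is killed
by $f'(0)$ and $e'(1)$. Hence it generates $L(k,i)$ under $e'(0)$ and $f'(-1)$. By
\eqref{eq:modes} it spans the top level of $\overline{L(k,i)}$, and its weight there is
$d_i+\frac1{16}$, where
\[
d_i=\frac{i(i-k)}{4(k+2)}+\frac{k-1}{16}=d_{k-i}.
\]
On both $L(k,i)$ and $\overline{L(k,i)}$ the involution $\phi=\ee((h'(0)+i)/4)$ fixes
$\eta_i$ and satisfies $\phi Y(v,z)\phi^{-1}=Y(\sigma v,z)$. Its eigenspaces are denoted
$L(k,i)^\pm$ and $\overline{L(k,i)}^\pm$. The weights of $\overline{L(k,i)}^+$ differ from
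the lowest weight by integers, and those of $\overline{L(k,i)}^-$ by half-odd integers.

Whenever $K_0$ is involved we assume $k\geq3$. If $k$ is even we write $k=2n$.
\emph{Statements involving $n$ are to be omitted for odd $k$.} Let $\Lambda$ be the set of
pairs $(i,m)$ with $m\in\Z/2k\Z$ and $m\equiv i\pmod2$. We write $M_{i,m}$ for the
$K_0$-module called $M^{i,(i-m)/2}$ in \cite{DLY,JW1,JW2}. It is the space of vectors in
$L(k,i)$ on which $h(0)=m$ and $h(r)=0$ for $r>0$.

\begin{thm}\label{thm:known}
{\rm(1) \cite{DLY,ALY1,ALY2}} The algebra $K_0$ satisfies the hypotheses on $V$ and has
central charge $\frac{2(k-1)}{k+2}$. Its irreducible modules are the $M_{i,m}$, and the
only isomorphisms among them are $M_{i,m}\cong M_{k-i,m+k}$. For $|m|\leq i$ the top level
of $M_{i,m}$ is $\C v^{i,(i-m)/2}$, of weight $\frac{i(i+2)}{4(k+2)}-\frac{m^2}{4k}$.
The commutant of $K_0$ is a lattice algebra $U=V_{\Z\gamma}$ with $\gamma$ of norm $2k$,
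and
\begin{equation}\label{eq:branch}
L(k,i)=\bigoplus_mU_m\otimes M_{i,m},\qquad U_m=V_{\Z\gamma+m\gamma/2k}.
\end{equation}

{\rm(2) \cite{JW1}} Let $W(k,i)\subset\overline{L(k,i)}$ be the twisted $K_0$-module
generated by $\eta_i$, and let $\widetilde{W(k,n)}$ be the one generated by
$(e-f)_{-1/2}\eta_n$. The $W(k,i)$ with $i\leq k/2$, together with $\widetilde{W(k,n)}$,
are the inequivalent irreducible $\sigma$-twisted $K_0$-modules. Their lowest weights are
$d_i$ and $d_n+\frac12$ respectively.
\end{thm}

For an irreducible twisted module $M$, let $M^+$ be the part whose weights differ from the
lowest weight by integers, and let $M^-$ be the remaining part. The lowest weights of all
the twisted modules above are positive, so general orbifold theory applies.

\begin{thm}\label{thm:orb}
Let $V$ be $L(k,0)$ or $K_0$.

{\rm(1) \cite{M,CM,DRX}} The algebra $V$ is $\sigma$-rational, and $V^\sigma$ satisfies the
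hypotheses of Theorem~\ref{thm:verlinde}. The inequivalent irreducible $V^\sigma$-modules
are the following: the two summands $M^\pm$ of each irreducible twisted module; the two
summands $M^\pm$ of each $\sigma$-stable irreducible untwisted module; and one module for
each pair $\{M,M\circ\sigma\}$ of inequivalent irreducible untwisted modules.

{\rm(2) \cite{DLM}} Decompose $R(V^\sigma)$ into the following orthogonal sectors. The
untwisted $V$-modules span $R_{00}$, and the differences $M^+-M^-$ for stable untwisted
$M$ span $R_{01}$. The twisted modules span $R_{10}$, and the differences $M^+-M^-$ for
twisted $M$ span $R_{11}$. Then $S$ preserves $R_{00}$ and $R_{11}$ and exchanges $R_{01}$
with $R_{10}$.
\end{thm}

In particular the irreducible $L(k,0)^\sigma$-modules are the $4(k+1)$ modules $L(k,i)^\pm$
and $\overline{L(k,i)}^\pm$. For $K_0$, the map $\phi$ shows that
$M_{i,m}\circ\sigma\cong M_{i,-m}$. Thus in $R(K_0^\sigma)$ we have
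\begin{equation}\label{eq:ident}
M_{i,m}=M_{i,-m}=M_{k-i,m+k}.
\end{equation}
These identifications divide $\Lambda$ into orbits of size two or four. An orbit of size
four gives an irreducible $K_0^\sigma$-module, said to be of \emph{type II}. The orbits of
size two are those of
\[
A_i=M_{i,0}=M^{i,i/2}\quad(i\ev),\qquad B=M_{n,n}=M^{n,0}.
\]
These modules split into the irreducible modules $A_i^\pm$ and $B^\pm$ of \emph{type I},
where $+$ marks the summand containing the top level. Note that $A_0=K_0\cong M^{k,0}$.
The remaining irreducible modules are those of \emph{twisted type}: the $W(k,i)^\pm$ with
$i<k/2$, and
\[
W_+^\pm=W(k,n)^\pm,\qquad W_-^\pm=\widetilde{W(k,n)}{}^\pm .
\]
We put $W_t=W_t^++W_t^-$ for $t=\pm$.

\section{Fusion rules for the affine orbifold $L(k,0)^\sigma$}

In this section $k\geq1$. The four sectors of $R(L(k,0)^\sigma)$ have the bases
\begin{align*}
\hat m_i&=L(k,i)^++L(k,i)^-,& \hat a_i&=L(k,i)^+-L(k,i)^-,\\
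\hat w_i&=\overline{L(k,i)}^++\overline{L(k,i)}^-,&
\hat u_i&=\overline{L(k,i)}^+-\overline{L(k,i)}^-.
\end{align*}

\begin{prop}\label{prop:affS}
We have
\begin{align*}
S\hat m_i&=\sum_ps_{ip}\hat m_p,& S\hat a_i&=\zeta^{2i}\sum_ps_{ip}\hat w_p,\\
S\hat w_i&=\sum_p\zeta^{2p}s_{ip}\hat a_p,& S\hat u_i&=\sum_p\zeta^{2i+2p-k}s_{ip}\hat u_p.
\end{align*}
\end{prop}

\begin{proof}
Put $\chi_i^{\xi,\rho}(\tau,z)=\ee(k\xi(\xi\tau+\rho+2z))\,\chi_i(\tau,z+\xi\tau+\rho)$.
Replacing $z$ by $z+\rho\tau-\xi$ in \eqref{eq:KP} gives
\begin{equation}\label{eq:shift}
\chi_i^{\xi,\rho}(-1/\tau,z/\tau)=\ee(kz^2/\tau)\sum_ps_{ip}\chi_p^{\rho,-\xi}(\tau,z).
\end{equation}
For $x\in R(L(k,0)^\sigma)$ let $\ch x$ be its character with $\ee(zh'_0)$ inserted, where
$h'_0=h'(0)$ on untwisted modules. Since $h'$ is conjugate to $h$ and $\phi=\phi^{-1}$,
\eqref{eq:modes} gives
\begin{gather*}
\ch\hat m_i=\chi_i^{0,0},\qquad \ch\hat a_i=\zeta^{2i}\chi_i^{0,1/4},\qquad
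\ch\hat w_i=\chi_i^{1/4,0},\\
\ch\hat u_i=\zeta^{2i}\ee(-k/16)\,\chi_i^{1/4,1/4}=\zeta^{-2i}\ee(k/16)\,\chi_i^{1/4,-1/4}.
\end{gather*}
Compare the constant and linear terms in $z$ in \eqref{eq:shift}. This shows that the
asserted formulas for $S\hat m_i$, $S\hat a_i$ and $S\hat u_i$ hold after applying the map
$x\mapsto(Z_x(\1,\tau),Z_x(h',\tau))$. By Theorem~\ref{thm:orb}(2), the two sides of each
formula lie in the same sector. So it suffices to see that this map is injective on
$R_{00}$, $R_{10}$ and $R_{11}$.

The characters of the $\hat m_p$ have distinct leading exponents. The images of $\hat w_p$
and $\hat u_p$ have leading term $(1,\frac k2-p)\,q^{d_p+1/16-c/24}$. Two of these exponents
coincide only for $p$ and $k-p$, and then the two coefficient vectors are independent. This
proves injectivity. The formula for $S\hat w_i$ follows from that for $S\hat a_i$, because
$S$ is symmetric.
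\end{proof}

\begin{thm}\label{thm:affine}
For $\alpha,\beta=\pm$ we have
\begin{align*}
L(k,i)^\alpha\boxtimes L(k,j)^\beta&=\sum_{l\in I(i,j)}L(k,l)^{\alpha\beta\epsilon_{ijl}},\\
L(k,i)^\alpha\boxtimes\overline{L(k,j)}^\beta&=\sum_{l\in I(i,j)}
\overline{L(k,l)}^{\alpha\beta\epsilon_{ijl}},\\
\overline{L(k,0)}^+\boxtimes\overline{L(k,0)}^+&=L(k,k)^{(-1)^k}.
\end{align*}
The contragredient modules are $(L(k,i)^\alpha)'=L(k,i)^{(-1)^i\alpha}$ and
$(\overline{L(k,i)}^\alpha)'=\overline{L(k,k-i)}^\alpha$.
\end{thm}

\begin{proof}
The unit is $\frac12(\hat m_0+\hat a_0)$, so Proposition~\ref{prop:affS} gives the
following values.
\[
\begin{array}{c|cc}
Y&\lambda_Y(L(k,i)^\alpha)&\lambda_Y(\overline{L(k,i)}^\alpha)\\[1mm]\hline
\rule{0pt}{5mm}L(k,p)^\theta&x_i(p)&\theta\zeta^{2p}\,x_i(p)\\[1mm]
\overline{L(k,p)}^\theta&\alpha\zeta^{2i}x_i(p)&\theta\zeta^{2p-k}\,\alpha\zeta^{2i}x_i(p)
\end{array}
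\]
The first two products follow from \eqref{eq:CG} and
$\zeta^{2i+2j}=\epsilon_{ijl}\zeta^{2l}$, and the third from $x_k(p)=(-1)^p$. Next,
$\sum_p(-1)^ps_{ip}s_{pl}=\delta_{l,k-i}$. Hence $S^2$ sends
$\hat m_i,\hat a_i,\hat w_i,\hat u_i$ to $\hat m_i,(-1)^i\hat a_i,\hat w_{k-i},\hat u_{k-i}$,
which gives the contragredient modules.
\end{proof}

Since $\overline{L(k,i)}^\alpha=L(k,i)^\alpha\boxtimes\overline{L(k,0)}^+$, the three
formulas determine every product.

\section{The $S$-matrix and quantum dimensions for $K_0^\sigma$}

We now remove the Heisenberg algebra from the traces of Section 3. On $\overline{L(k,i)}$
the modes $h_r$, $r\in\Z+\frac12$, form a Heisenberg algebra that commutes with $K_0$.
By \cite[Theorem 1.7.3]{FLM},
\[
\overline{L(k,i)}=F\otimes\Omega_i,\qquad
\Omega_i=\{w\in\overline{L(k,i)} : h_rw=0\text{ for }r>0\}.
\]
Here $F=\C[h_{-1/2},h_{-3/2},\dots]$ is the twisted Fock space, of lowest weight
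$\frac1{16}$, and $\Omega_i$ is a $\sigma$-twisted $K_0$-module. The involution $\phi$
anticommutes with the $h_r$, so it preserves $\Omega_i$. Its eigenspaces $\Omega_i^+$ and
$\Omega_i^-$ have weights in $d_i+\Z$ and $d_i+\frac12+\Z$ respectively. In
$R(K_0^\sigma)$ put
\[
a_i=A_i^+-A_i^-,\qquad w_i=\Omega_i^++\Omega_i^-,\qquad u_i=\Omega_i^+-\Omega_i^-,
\]
with $a_i=0$ for odd $i$.

\begin{prop}\label{prop:parS}
We have
\begin{align}
SM_{i,m}&=\frac1{\sqrt{2k}}\sum_{(p,r)\in\Lambda}\cos\frac{\pi mr}{k}\;s_{ip}M_{p,r},
\label{eq:SM}\\
Sa_i&=\frac{\zeta^{2i}}{\sqrt2}\sum_ps_{ip}w_p,\qquad
Sw_i=\sqrt2\sum_p\zeta^{2p}s_{ip}a_p,\label{eq:Saw}\\
Su_i&=\sum_p\zeta^{2i+2p-k}s_{ip}u_p.\label{eq:Su}
\end{align}
\end{prop}

\begin{proof}
Formula \eqref{eq:SM} is the known $S$-matrix of $K_0$ \cite{GQ,DKR}, and we recall the
argument. Applying $S$ to \eqref{eq:branch} gives, in $R(U)\otimes R(K_0)$,
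\[
\sum_mSU_m\otimes SM_{i,m}=\sum_{(p,r)\in\Lambda}s_{ip}\,U_r\otimes M_{p,r}.
\]
Pair the first factor with the lattice formula $SU_m=(2k)^{-1/2}\sum_r\ee(-mr/2k)U_r$.
Then restrict to $K_0^\sigma$ and use $M_{p,r}=M_{p,-r}$.

For the other formulas we use the Weber functions
\[
\ff=q^{-\frac1{48}}\prod_{r\geq1}(1+q^{r-\frac12}),\quad
\ff_1=q^{-\frac1{48}}\prod_{r\geq1}(1-q^{r-\frac12}),\quad
\ff_2=\sqrt2\,q^{\frac1{24}}\prod_{r\geq1}(1+q^r).
\]
The substitution $\tau\mapsto-1/\tau$ fixes $\ff$ and exchanges $\ff_1$ with $\ff_2$. We
claim that for $v\in K_0^\sigma$
\begin{equation}\label{eq:divide}
Z_{\hat w_i}(v,\tau)=\frac{Z_{w_i}(v,\tau)}{\ff_1},\quad
Z_{\hat u_i}(v,\tau)=\frac{Z_{u_i}(v,\tau)}{\ff},\quad
Z_{\hat a_i}(v,\tau)=\frac{\sqrt2\,Z_{a_i}(v,\tau)}{\ff_2}.
\end{equation}
The first two hold because the character of $F$ is $1/\ff_1$, and becomes $1/\ff$ when each
$h_r$ is counted with a sign.

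For the third, note that $\phi$ negates the eigenvalues of $h(0)$, while $o(v)$ preserves
them. So only the kernel of $h(0)$ contributes to the trace of $o(v)\phi\,q^{L(0)-c/24}$ on
$L(k,i)$. This kernel is zero for odd $i$. For even $i$ it is
$\C[h(-1),h(-2),\dots]\otimes A_i$, and the first factor contributes $\sqrt2/\ff_2$.
Taking the component of $\phi\eta_i=\eta_i$ in this kernel gives
$\phi v^{i,i/2}=v^{i,i/2}$. Hence $\phi=\pm1$ on $A_i^\pm$, and the claim follows.

The weight $\wt[v]$ is the same in $K_0$ as in $L(k,0)$. Substituting \eqref{eq:divide}
into Proposition~\ref{prop:affS} therefore gives \eqref{eq:Saw} and \eqref{eq:Su}.
\end{proof}

Unitarity now identifies the modules $\Omega_i$.

\begin{lem}\label{lem:Omega}
As $K_0^\sigma$-modules, $\Omega_i^\pm\cong\Omega_{k-i}^\pm$. If $i\neq k/2$ then
$\Omega_i^\pm=W(k,i)^\pm$, and $\Omega_n^\pm=W_+^\pm\oplus W_-^\mp$.
\end{lem}

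\begin{proof}
By \eqref{eq:CG} and \eqref{eq:Saw} we have $Sw_i=Sw_{k-i}$, so $w_i=w_{k-i}$. The first
assertion follows on comparing weights modulo $\Z$. Moreover
\[
\langle w_i,w_i\rangle=\langle Sw_i,Sw_i\rangle=4\sum_{p\ev}s_{ip}^2
=2\sum_ps_{ip}(s_{ip}+s_{k-i,p})=2+2\delta_{i,k-i}.
\]
Each irreducible twisted $K_0$-module has two irreducible $K_0^\sigma$-summands. So for
$i\neq k/2$ the twisted module $\Omega_i$ is irreducible, and it is generated by $\eta_i$.
The space $\Omega_n$ contains both $\eta_n$ and $(e-f)_{-1/2}\eta_n$, because
$h_{1/2}(e-f)_{-1/2}\eta_n=2h'_0\eta_n=0$. It therefore contains $W_+\oplus W_-$. This sum
already has squared norm $4$, so it is all of $\Omega_n$. The signs are read off from the
weights.
\end{proof}

Since $u_p=u_{k-p}$, we may average the terms $p$ and $k-p$ in \eqref{eq:Su}. This gives
\begin{equation}\label{eq:Sureal}
Su_i=\sum_p\cos\frac{(2i+2p-k)\pi}{4}\;s_{ip}u_p.
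\end{equation}
For odd $k$ the elements $M_{i,m},a_i,w_i,u_i$ span $R(K_0^\sigma)$. For even $k$ their
orthogonal complement is spanned by
\[
b=B^+-B^-,\qquad w_*=W_+-W_-,\qquad u_*=W_+^+-W_+^-+W_-^+-W_-^-,
\]
which lie in $R_{01}$, $R_{10}$ and $R_{11}$ respectively.

\begin{prop}\label{prop:block}
We have $Sb=w_*/\sqrt2$, $Sw_*=\sqrt2\,b$ and $Su_*=u_*$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:parS} and unitarity, $S$ preserves the span of $b,w_*,u_*$.
Theorem~\ref{thm:orb}(2) then gives
\[
Sb=c_1w_*,\qquad Sw_*=c_2b,\qquad Su_*=c_3u_*.
\]
Comparing norms, we get $|c_1|=1/\sqrt2$, $|c_2|=\sqrt2$ and $|c_3|=1$. It remains to show
that $c_1,c_2,c_3$ are positive.

Let $g_1,g_2,g_3$ be the characters of $b,w_*,u_*$. The lowest weight of $B$ is
$\frac{k}{8(k+2)}$, and with $c=\frac{2(k-1)}{k+2}$ we have
\[
\frac{k}{8(k+2)}-\frac c{24}=\frac1{24},\qquad d_n-\frac c{24}=-\frac1{48}.
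\]
Hence $g_1\in q^{1/24}(1+q\Z[[q]])$. Also $g_2=G+H$ and $g_3=G-H$, where
$G\in q^{-1/48}(1+q\Z[[q]])$ is the character of $W_+^+-W_-^-$ and $H\in q^{23/48}\Z[[q]]$
is that of $W_+^--W_-^+$. It follows that
\[
P=g_1g_2g_3=g_1(G^2-H^2)\in1+q\Z[[q]],\qquad P(-1/\tau)=c_1c_2c_3P(\tau).
\]
Applying the last equation twice gives $(c_1c_2c_3)^2=1$. So $P^2$ is a holomorphic modular
form of weight zero for $SL_2(\Z)$, and therefore $P^2=1$.

Thus $g_1,g_2,g_3$ have no zeros in the upper half plane. On the imaginary axis they are
real, and they are positive near infinity, so they are positive on the whole axis. At
$\tau=\sqrt{-1}$ we have $g_1=c_1g_2$, $g_2=c_2g_1$ and $g_3=c_3g_3$. Hence
$c_1,c_2,c_3>0$.
\end{proof}

The operator $S$ is now known, and we can list the homomorphisms $\lambda_Y$.

\begin{prop}\label{prop:table}
{\rm(1)} Let $Y\subseteq M_{p,r}$ be of type I or II. Choose $r=0$ if $Y=A_p^\pm$, and
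$(p,r)=(n,n)$ if $Y=B^\pm$. Put $\mu=\zeta^{2p}\langle a_p,Y\rangle$ and
$\nu=\langle b,Y\rangle$. Then $\lambda_Y$ vanishes on $a_i,u_i,b,u_*$, and
\[
\lambda_Y(M_{i,m})=2\cos\frac{\pi mr}k\,x_i(p),\quad
\lambda_Y(w_i)=2\sqrt k\,\mu\,x_i(p),\quad
\lambda_Y(w_*)=\frac{2\sqrt k\,\nu}{s_{0n}}.
\]
{\rm(2)} Let $Y\subseteq\Omega_p^\theta$ be of twisted type, and put
$t=\langle w_*,Y\rangle$. Then $\lambda_Y$ vanishes on $M_{i,m},w_i,w_*$, and
\begin{align*}
\lambda_Y(a_i)&=2(-1)^{i/2}x_i(p)\quad(i\ev),&
\lambda_Y(b)&=\frac{2t}{s_{0n}},\\
\lambda_Y(u_i)&=2\sqrt2\,\theta\cos\frac{(2i+2p-k)\pi}4\,x_i(p),&
\lambda_Y(u_*)&=\frac{2\sqrt2\,t\theta}{s_{0n}}.
\end{align*}
\end{prop}

\begin{proof}
The unit is $A_0^+=\frac12(M_{0,0}+a_0)$. The vanishing statements follow from
Theorem~\ref{thm:orb}(2).

In (1), let $N$ be the size of the orbit of $(p,r)$. The coefficient in \eqref{eq:SM} is
constant on this orbit. Hence
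\[
\langle SM_{i,m},Y\rangle=\frac{N}{\sqrt{2k}}\cos\frac{\pi mr}k\,s_{ip},\qquad
\langle SA_0^+,Y\rangle=\frac{Ns_{0p}}{2\sqrt{2k}}.
\]
We have $N=2$ whenever $\mu$ or $\nu$ is nonzero. The remaining values therefore follow from
\eqref{eq:Saw} and Proposition~\ref{prop:block}.

In (2), let $N$ be the size of $\{p,k-p\}$. The coefficients in $Sa_i$ for even $i$, and
those in \eqref{eq:Sureal}, are invariant under $p\mapsto k-p$. So each of these pairings
with $Y$ carries the factor $N$, and $\langle SA_0^+,Y\rangle=Ns_{0p}/2\sqrt2$. Finally
$\langle u_*,Y\rangle=t\theta$, and $N=1$ whenever $t\neq0$.
\end{proof}

To return to irreducible modules we use the following formulas, which are immediate from
the definitions and Lemma~\ref{lem:Omega}:
\begin{equation}\label{eq:basis}
\begin{aligned}
A_i^\alpha&=\tfrac12(M_{i,0}+\alpha a_i),& B^\alpha&=\tfrac12(M_{n,n}+\alpha b),\\
\Omega_j^\beta&=\tfrac12(w_j+\beta u_j),&
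W_t^\beta&=\tfrac14(w_n+tw_*+t\beta u_n+\beta u_*).
\end{aligned}
\end{equation}
Taking $Y=A_0^+$ in Proposition~\ref{prop:table} gives the quantum dimensions.

\begin{thm}\label{thm:qdim}
Put $D_i=\sin\frac{\pi(i+1)}{k+2}\big/\sin\frac{\pi}{k+2}$. Then $\qdim A_i^\pm=D_i$,
$\qdim B^\pm=D_n$, and $\qdim M_{i,m}=2D_i$ for $M_{i,m}$ of type II. For the twisted type
modules, $\qdim W(k,i)^\pm=\sqrt k\,D_i$ if $i\neq k/2$, and
$\qdim W_t^\pm=\frac12\sqrt k\,D_n$. \qed
\end{thm}

\section{Fusion rules for the parafermion orbifold $K_0^\sigma$}

We first multiply the spanning elements of Section 4 and then change back to irreducible
modules. From now on the index of $a_i$ or $A_i$ is even. We write $[\,\cdot\,]$ for $1$ if
the enclosed condition holds and for $0$ otherwise.

\begin{lem}\label{lem:products}
The product of any of $M_{i,m},w_j,w_*$ with any of $a_i,u_j,b,u_*$ is zero. With $l$
running over $I(i,j)$, we have
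\begin{gather*}
M_{i,m}M_{j,m'}=\sum_l(M_{l,m+m'}+M_{l,m-m'}),\qquad M_{i,m}w_j=2\sum_lw_l,\\
a_ia_j=2\sum_l\epsilon_{ijl}a_l,\qquad a_iu_j=2\sum_l\epsilon_{ijl}u_l.
\end{gather*}
For even $k$ we also have
\begin{gather*}
M_{i,m}w_*=2\cos\frac{\pi i}2\cos\frac{\pi m}2\,w_*,\qquad
a_ib=2b,\qquad a_iu_*=2u_*,\qquad bu_j=2[j\ev]\,u_*,\\
b^2=2\sum_{l\ev}a_l,\qquad bu_*=2\sum_{l\ev}u_l.
\end{gather*}
\end{lem}

\begin{proof}
Apply each $\lambda_Y$ of Proposition~\ref{prop:table}. The first assertion is then clear.
The next four identities follow from \eqref{eq:CG}. For $M_{i,m}M_{j,m'}$ we also use the
product formula for cosines. For $M_{i,m}w_j$ we use that $\mu\neq0$ forces $r=0$. For
$a_iu_j$ we use that $l\equiv j\pmod 2$, so that
\begin{equation}\label{eq:cos}
\cos\frac{(2l+2p-k)\pi}4=(-1)^{(l-j)/2}\cos\frac{(2j+2p-k)\pi}4 .
\end{equation}

Let $k$ be even. Then $\nu\neq0$ forces $p=r=n$, and $t\neq0$ holds exactly when $p=n$.
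Since $x_i(n)=\cos\frac{\pi i}2$, the four identities in the first line follow. The
orthogonality of $(s_{lp})$ gives
\[
\sum_{l\ev}(-1)^{l/2}x_l(p)=\sum_lx_l(n)x_l(p)=\frac{\delta_{p,n}}{s_{0n}^2}
=\frac{t^2}{s_{0n}^2}.
\]
This gives the formula for $b^2$. Together with \eqref{eq:cos} for $j=0$, it also gives the
formula for $bu_*$.
\end{proof}

For even $k$ the set $I(i,n)$ is invariant under $l\mapsto k-l$, and it contains $n$ exactly
when $i$ is even. The set $I(n,n)$ consists of all even $l$. We put
$J(i)=\{l\in I(i,n):l<n\}$. In the next two theorems $\alpha,\beta,t$ are arbitrary signs.
A reducible term on the right-hand side stands for the sum of its irreducible summands.

\begin{thm}\label{thm:untwisted}
Let $M_{i,m}$ and $M_{j,m'}$ be of type II. The products of untwisted type modules are
\begin{align}
A_i^\alpha\boxtimes A_j^\beta&=\sum_{l\in I(i,j)}A_l^{\alpha\beta\epsilon_{ijl}},
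\label{eq:AA}\\
A_i^\alpha\boxtimes B^\beta&=\sum_{l\in J(i)}M_{l,n}+B^{\alpha\beta},\label{eq:AB}\\
B^\alpha\boxtimes B^\beta&=\sum_{l\ev}A_l^{\alpha\beta},\label{eq:BB}\\
A_i^\alpha\boxtimes M_{j,m'}&=\sum_{l\in I(i,j)}M_{l,m'},\qquad
B^\alpha\boxtimes M_{j,m'}=\sum_{l\in I(n,j)}M_{l,n+m'},\label{eq:AM}\\
M_{i,m}\boxtimes M_{j,m'}&=\sum_{l\in I(i,j)}(M_{l,m+m'}+M_{l,m-m'}).\label{eq:MM}
\end{align}
\end{thm}

\begin{proof}
Formula \eqref{eq:MM} is contained in Lemma~\ref{lem:products}. By \eqref{eq:ident} we have
$M_{l,-m'}=M_{l,m'}$ and $M_{l,n-m'}=M_{k-l,n+m'}$. So for every $(j,m')\in\Lambda$,
\[
M_{i,0}M_{j,m'}=2\sum_{l\in I(i,j)}M_{l,m'},\qquad
M_{n,n}M_{j,m'}=2\sum_{l\in I(n,j)}M_{l,n+m'}.
\]
Together with \eqref{eq:basis}, this gives \eqref{eq:AM}. It also shows that the left-hand
sides of \eqref{eq:AA}, \eqref{eq:AB} and \eqref{eq:BB} are respectively
\[
\frac12\sum_{l\in I(i,j)}(M_{l,0}+\alpha\beta\epsilon_{ijl}a_l),\qquad
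\frac12\sum_{l\in I(i,n)}M_{l,n}+\frac12\alpha\beta b,\qquad
\frac12\sum_{l\ev}(M_{l,k}+\alpha\beta a_l).
\]
Now use $M_{l,n}=M_{k-l,n}$, $M_{l,k}=M_{k-l,0}$ and \eqref{eq:basis}.
\end{proof}

Recall from Lemma~\ref{lem:Omega} that $\Omega_l^\pm=W(k,l)^\pm\cong W(k,k-l)^\pm$ for
$l\neq k/2$, and that $\Omega_n^\pm=W_+^\pm+W_-^\mp$.

\begin{thm}\label{thm:twisted}
Let $M_{i,m}$ be of type II and let $j\neq k/2$. The products of an untwisted type module
with a twisted type module are
\begin{align}
A_i^\alpha\boxtimes W(k,j)^\beta&=\sum_{l\in I(i,j)}\Omega_l^{\alpha\beta\epsilon_{ijl}},
\label{eq:AO}\\
M_{i,m}\boxtimes W(k,j)^\beta&=\sum_{l\in I(i,j)}\Omega_l,\label{eq:MO}\\
B^\alpha\boxtimes W(k,j)^\beta&=\sum_{l\in J(j)}W(k,l)
+[j\ev]\,(W_+^{\alpha\beta}+W_-^{\alpha\beta}),\label{eq:BO}\\
A_i^\alpha\boxtimes W_t^\beta&=\sum_{l\in J(i)}W(k,l)^{t\alpha\beta\epsilon_{inl}}
+W_{(-1)^{i/2}t}^{\alpha\beta},\label{eq:AW}\\
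M_{i,m}\boxtimes W_t^\beta&=\sum_{l\in J(i)}W(k,l)+[i\ev]\,W_{(-1)^{(i-m)/2}t},
\label{eq:MW}\\
B^\alpha\boxtimes W_t^\beta&=\sum_{l\in J(n)}W(k,l)^{\alpha\beta}
+[n\ev]\,W_t^{t\alpha\beta}.\label{eq:BW}
\end{align}
\end{thm}

\begin{proof}
By \eqref{eq:basis} and Lemma~\ref{lem:products}, the six left-hand sides are, in order,
\begin{align*}
&\tfrac12\sum_{l\in I(i,j)}(w_l+\alpha\beta\epsilon_{ijl}u_l),\\
&\sum_{l\in I(i,j)}w_l,\\
&\tfrac12\sum_{l\in I(j,n)}w_l+\tfrac12[j\ev]\,\alpha\beta u_*,\\
&\tfrac14\sum_{l\in I(i,n)}(w_l+t\alpha\beta\epsilon_{inl}u_l)
+\tfrac14\big((-1)^{i/2}tw_*+\alpha\beta u_*\big),\\
&\tfrac12\sum_{l\in I(i,n)}w_l+\tfrac12[i\ev]\,(-1)^{(i-m)/2}tw_*,\\
&\tfrac14\sum_{l\ev}(w_l+\alpha\beta u_l)+\tfrac14[n\ev]\,(tw_*+t\alpha\beta u_*).
\end{align*}
The first two lines are \eqref{eq:AO} and \eqref{eq:MO}. In the other four lines the terms
$l$ and $k-l$ are equal; in the fourth we use $\epsilon_{i,n,k-l}=\epsilon_{inl}$, which holds
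since $l\equiv n\pmod2$. Combining these pairs gives the sums over $J$. When the term $l=n$
is present, it combines with the starred terms, by \eqref{eq:basis}, to give the last summand
of each formula. In the fourth line this uses $\epsilon_{inn}=(-1)^{i/2}$.
\end{proof}

\begin{thm}\label{thm:dual}
Every irreducible $K_0^\sigma$-module is self-dual. If $X$ and $Y$ are irreducible of twisted
type, then
\[
X\boxtimes Y=\sum_T\langle T\boxtimes X,Y\rangle\,T,
\]
where $T$ runs over the modules of types I and II. Thus Theorems~\ref{thm:untwisted} and
\ref{thm:twisted} determine all fusion rules for $K_0^\sigma$.
\end{thm}

\begin{proof}
By \eqref{eq:SM}, \eqref{eq:Saw}, \eqref{eq:Sureal} and Proposition~\ref{prop:block}, the
matrix of $S$ is real. It is also symmetric and unitary, so $S^2=1$. This proves self-duality,
and hence $\langle X\boxtimes Y,T\rangle$ is symmetric in its three arguments.

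By Proposition~\ref{prop:table}, the homomorphism $\lambda_{A_0^-}$ equals $\qdim$ on
untwisted type modules and $-\qdim$ on twisted type modules. It therefore agrees with $\qdim$
on $X\boxtimes Y$. Quantum dimensions are positive, so $X\boxtimes Y$ has no summand of
twisted type.
\end{proof}

\begin{rmk}\label{rmk:compare}
Put $M^{i,j}=M_{i,i-2j}$ and $\operatorname{sign}(i,j,l)^\alpha=\alpha\epsilon_{ijl}$. Then
Theorem~\ref{thm:affine} contains the affine fusion rules of \cite{JW2}, and
Theorems~\ref{thm:untwisted}, \ref{thm:twisted} and \ref{thm:dual} become Theorems 5.1, 5.2
and 5.3 of that paper. There are three differences.

(a) In \eqref{eq:AW} with $t=-$, Theorem 5.2(2) of \cite{JW2} has the opposite sign on each
$W(k,l)$. However, \eqref{eq:AO} and self-duality are also asserted there, and by the symmetry
of fusion rules they force the sign given here.

(b) In \eqref{eq:BW}, Theorem 5.2(4) of \cite{JW2} has $W(k,l)^{\alpha\beta\epsilon_{nnl}}$ in
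the sum and $W_t^{\alpha\beta}$ as the last term. The factor $\epsilon_{nnl}$ is incompatible
in the same way with \eqref{eq:BO}, which is also asserted there. The last term differs from
ours when $t=-$; see the next remark for a check.

(c) The terms of \eqref{eq:AM} and \eqref{eq:MM} need not be inequivalent
$K_0^\sigma$-modules, contrary to the closing assertions of Theorem 5.1(3),(4) of \cite{JW2}.
The coincidences are exactly those given by \eqref{eq:ident}. For example, when $k=6$ the
product $M_{3,1}\boxtimes M_{2,2}$ contains $M_{1,3}\cong M_{5,3}$ twice.
\end{rmk}

\begin{rmk}
The case $k=4$ gives an independent check of the corrected signs. As observed at the end of
\cite{JW2}, $K_0^\sigma$ is then $V_L^+$ for the rank one lattice $L$ with a generator of norm
$24$. For $1\leq r\leq11$ let $V_r$ be its irreducible module of lowest weight $r^2/48$.
Comparing weights gives
\[
B^+=V_2,\quad A_2^+=V_4,\quad W(4,0)^+=V_3,\quad W(4,0)^-=V_9,
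\]
and $W_+^+=V_1$, $W_-^+=V_5$, $W_-^-=V_7$. Formulas \eqref{eq:AW} and \eqref{eq:BW} read
$V_4\boxtimes V_5=V_1+V_9$ and $V_2\boxtimes V_5=V_3+V_7$. These agree with Abe's fusion rules
\cite{Ab}, whereas the uncorrected formulas would give $V_1+V_3$ and $V_3+V_5$.
\end{rmk}

\begin{thebibliography}{DVVV}\small

\bibitem[Ab]{Ab} T. Abe, Fusion rules for the charge conjugation orbifold,
\emph{J. Algebra} {\bf 242} (2001), 624--655.

\bibitem[ALY1]{ALY1} T. Arakawa, C. H. Lam and H. Yamada, Zhu's algebra, $C_2$-algebra and
$C_2$-cofiniteness of parafermion vertex operator algebras, \emph{Adv. Math.} {\bf 264}
(2014), 261--295.

\bibitem[ALY2]{ALY2} T. Arakawa, C. H. Lam and H. Yamada, Parafermion vertex operator
algebras and $W$-algebras, \emph{Trans. Amer. Math. Soc.} {\bf 371} (2019), 4277--4301.

\bibitem[BFS]{BFS} L. Birke, J. Fuchs and C. Schweigert, Symmetry breaking boundary
conditions and WZW orbifolds, arXiv:hep-th/9905038.

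\bibitem[CM]{CM} S. Carnahan and M. Miyamoto, Regularity of fixed-point vertex operator
subalgebras, arXiv:1603.05645.

\bibitem[DVVV]{DVVV} R. Dijkgraaf, C. Vafa, E. Verlinde and H. Verlinde, The operator algebra
of orbifold models, \emph{Comm. Math. Phys.} {\bf 123} (1989), 485--526.

\bibitem[DJX]{DJX} C. Dong, X. Jiao and F. Xu, Quantum dimensions and quantum Galois theory,
\emph{Trans. Amer. Math. Soc.} {\bf 365} (2013), 6441--6469.

\bibitem[DKR]{DKR} C. Dong, V. Kac and L. Ren, Trace functions of the parafermion vertex
operator algebras, \emph{Adv. Math.} {\bf 348} (2019), 1--17.

\bibitem[DLY]{DLY} C. Dong, C. H. Lam and H. Yamada, $W$-algebras related to parafermion
algebras, \emph{J. Algebra} {\bf 322} (2009), 2366--2403.

\bibitem[DLM]{DLM} C. Dong, H. Li and G. Mason, Modular-invariance of trace functions in
orbifold theory and generalized moonshine, \emph{Comm. Math. Phys.} {\bf 214} (2000), 1--56.

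\bibitem[DL]{DL} C. Dong and X. Lin, Twisted Verlinde formula for vertex operator algebras,
arXiv:2310.15563.

\bibitem[DLN]{DLN} C. Dong, X. Lin and S.-H. Ng, Congruence property in conformal field
theory, \emph{Algebra Number Theory} {\bf 9} (2015), 2121--2166.

\bibitem[DRX]{DRX} C. Dong, L. Ren and F. Xu, On orbifold theory, \emph{Adv. Math.} {\bf 321}
(2017), 1--30.

\bibitem[FLM]{FLM} I. Frenkel, J. Lepowsky and A. Meurman, \emph{Vertex Operator Algebras and
the Monster}, Academic Press, 1988.

\bibitem[GQ]{GQ} D. Gepner and Z. Qiu, Modular invariant partition functions for parafermionic
field theories, \emph{Nuclear Phys. B} {\bf 285} (1987), 423--453.

\bibitem[H]{H} Y.-Z. Huang, Vertex operator algebras and the Verlinde conjecture,
\emph{Commun. Contemp. Math.} {\bf 10} (2008), 103--154.

\bibitem[JW1]{JW1} C. Jiang and Q. Wang, Representations of $\Z_2$-orbifold of the parafermion
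vertex operator algebra $K(sl_2,k)$, \emph{J. Algebra} {\bf 529} (2019), 174--195;
arXiv:1712.07277.

\bibitem[JW2]{JW2} C. Jiang and Q. Wang, Fusion rules for $\Z_2$-orbifolds of affine and
parafermion vertex operator algebras, arXiv:1904.01798; \emph{Israel J. Math.} {\bf 240}
(2020), 837--887.

\bibitem[K]{K} V. Kac, \emph{Infinite Dimensional Lie Algebras}, 3rd ed., Cambridge University
Press, 1990.

\bibitem[KT]{KT} V. Kac and I. Todorov, Affine orbifolds and rational conformal field theory
extensions of $W_{1+\infty}$, \emph{Comm. Math. Phys.} {\bf 190} (1997), 57--111.

\bibitem[LW]{LW} J. Lepowsky and R. L. Wilson, The structure of standard modules, I,
\emph{Invent. Math.} {\bf 77} (1984), 199--290.

\bibitem[Li]{Li} H. Li, Local systems of twisted vertex operators, vertex operator
superalgebras and twisted modules, \emph{Contemp. Math.} {\bf 193} (1996), 203--236.

\bibitem[M]{M} M. Miyamoto, $C_2$-cofiniteness of cyclic-orbifold models,
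\emph{Comm. Math. Phys.} {\bf 335} (2015), 1279--1286.

\bibitem[RY]{RY} F. Ravanini and S.-K. Yang, $C$-disorder fields and $\Gamma(2)$-invariant
partition functions in parafermionic conformal field theories, \emph{Nuclear Phys. B}
{\bf 295} (1988).

\bibitem[RRW]{RRW} R. Roiban, C. R\"omelsberger and J. Walcher, Discrete torsion in singular
$G_2$-manifolds and real LG, arXiv:hep-th/0203272.

\bibitem[ZF]{ZF} A. B. Zamolodchikov and V. A. Fateev, Disorder fields in two-dimensional
conformal quantum field theory and $N=2$ extended supersymmetry, \emph{Sov. Phys. JETP}
{\bf 63} (1986), 913--919.

\bibitem[Z]{Z} Y. Zhu, Modular invariance of characters of vertex operator algebras,
\emph{J. Amer. Math. Soc.} {\bf 9} (1996), 237--302.

\end{thebibliography}

\end{document}
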